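\documentclass[preprint,amsmath,amssymb,nofootinbib,aps,prd]{revtex4-1}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vf}{\varphi}
\renewcommand{\P}{\mathcal{P}}

\begin{document}

\title{Neutrino oscillations in nonlinear quantum mechanics at all baselines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the change in the neutrino oscillation probability caused by a causal, state-dependent Yukawa interaction. The existing result is of first order in the nonlinearity and assumes a Gaussian packet, a heavy mediator and a short baseline. We show that it does not conserve probability, and replace it. We derive an envelope equation for the neutrino and prove that its perturbation series converges uniformly in the baseline, with an explicit remainder, for pure or entangled packets of any shape. For Gaussian packets the leading term is a single integral valid at all baselines, for light and heavy mediators. Before the packet spreads, we sum the series to all orders. The accumulated phase is controlled by the purity of the neutrino state and obeys a sharp bound. For the Higgs coupling the effect is more than 26 orders of magnitude below the earlier estimate. We also find that mass eigenstates in decohered branches of the wavefunction exchange energy permanently.
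\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The linearity of quantum evolution is a postulate, and testing it requires a consistent theory in which it fails. Early nonlinear models \cite{Kibble,Weinberg} met difficulties with causality \cite{Gisin,Polchinski}. Kaplan and Rajendran \cite{KR} proposed to avoid these by starting from field theory and shifting a bosonic field $\hat\vf$, where it appears in an interaction, by its expectation value,
\begin{equation}\label{shift}
\hat\vf\mapsto\hat\vf+\epsilon\,\vf\;,\qquad \vf=\langle\Phi|\hat\vf|\Phi\rangle\;.
\end{equation}
Here $\epsilon$ is a real parameter and $|\Phi\rangle$ is the full quantum state. A particle then feels the field of its own probability cloud, including the parts that lie in other branches of the wavefunction. The electromagnetic version of this effect is tightly constrained in the laboratory \cite{Polkovnikov,Broz,Melnychuk}.

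Gherghetta and Shkerin \cite{GS} applied the prescription (\ref{shift}) to the Higgs coupling of a neutrino. They computed the correction to the vacuum oscillation probability to first order in $\epsilon$, for a pure Gaussian packet and a heavy mediator, at baselines where the mass eigenstates have neither spread nor separated. They found a correction of order $\epsilon m^2/v^2$, where $m$ is the neutrino mass and $v$ the electroweak scale, and argued that it is washed out at large distances. They left open the treatment of realistic production states. To our knowledge this is the only such calculation in the framework of Ref.~\cite{KR}. Related studies of neutrinos concern local nonlinear Dirac equations \cite{NgParwani,Lu} and gravitational collapse models \cite{JonesSeidel}.

In this paper we return to the problem of Ref.~\cite{GS} and lift these restrictions. We reduce the field theory to a nonlinear equation for the envelope of an ultra-relativistic neutrino. For this equation we prove a bound on the full correction, and on the error of first-order perturbation theory, which holds for every baseline, packet shape and Yukawa matrix. The bound is uniform because transverse spreading dilutes the source and switches the nonlinearity off. For couplings diagonal in the mass basis, such as that of the Higgs, we obtain the first-order probability at all baselines, a sharp bound on the nonlinear phase, and a formula to all orders in $\epsilon$ that covers the range of baselines considered in Ref.~\cite{GS}.

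In that range our result differs from the formula of Ref.~\cite{GS}. We show that the earlier formula violates probability conservation, and we identify two steps in its derivation that overestimate the effect.

Sec.~\ref{sec:vac} sets up the linear problem. Sec.~\ref{sec:nonlin} presents the envelope equation and the main results, Eqs.~(\ref{bound}), (\ref{Theta}), (\ref{sharp}) and (\ref{allorders}). Their consequences are described in Sec.~\ref{sec:phys}, and their limitations in Sec.~\ref{sec:disc}. The derivations are in Appendices~\ref{app:A}--\ref{app:C}, and Appendix~\ref{app:D} makes the comparison with Ref.~\cite{GS}. Throughout, $\hbar=c=1$.

\section{Vacuum oscillations of a spreading packet}
\label{sec:vac}

We evolve the neutrino in the coordinate $z$ along the beam. Points on each plane of constant $z$ are labelled by the transverse position $\mathbf x$ and the retarded time $s=t-z$. We write $\dd^3x=\dd s\,\dd^2\mathbf x$, and $\nabla$ is the transverse gradient. The wavefunction is $\e^{-iQs}\psi(z,s,\mathbf x)$, where $Q$ is the mean energy. The operator $\omega=i\partial_s$ measures the deviation of the energy from $Q$.

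The envelope has a component $\psi_k$ for each mass $m_k$. To allow for entanglement, each component takes values in the Hilbert space of the source and the environment, and products such as $\psi^\dagger\psi$ include the scalar product in that space. Every mixed neutrino state can be written in this way. We normalise $\int\dd^3x\,\psi^\dagger\psi=1$. Let $\sigma=\langle\omega^2\rangle^{1/2}$ be the initial energy spread, $\sigma_\perp$ the spread of each transverse momentum component, and $m$ the largest mass. For $\sigma,\sigma_\perp,m\ll Q$,
\begin{equation}\label{H0}
i\partial_z\psi=H_0\psi\;,\qquad H_0=-\frac{\nabla^2}{2Q}+\frac{\hat m^2}{2Q}\Big(1-\frac{\omega}{Q}\Big)\;,\qquad \hat m=\mathrm{diag}(m_k)\;.
\end{equation}
The first term spreads the packet. The term containing $\omega$ delays the $k$-th eigenstate by $u_kz$, where $u_k=m_k^2/(2Q^2)$. We set $u_{kl}=u_k-u_l$ and $\Delta m^2_{kl}=m_k^2-m_l^2$.

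A neutrino produced in flavour $a$ has $\psi_k=\bar V_{ak}f$ at $z=0$, where $V$ is the PMNS matrix and $f$ is a normalised packet. Writing $\psi_k=\bar V_{ak}\,\e^{-im_k^2z/2Q}f_k$, the probability that it crosses the plane $z=L$ in flavour $b$ is
\begin{equation}\label{P}
\P_{ab}=\sum_{k,l}V_{bk}\bar V_{ak}\bar V_{bl}V_{al}\,\e^{-i\Delta m^2_{kl}L/2Q}F_{kl}\;,\qquad F_{kl}=\int\dd^3x\,f_l^\dagger f_k\Big|_{z=L}\;.
\end{equation}

Our explicit examples use states whose Wigner function is an uncorrelated Gaussian, with rms radius $R$ in each transverse direction and rms duration $T$. These obey $2R\sigma_\perp\geq1$ and $2T\sigma\geq1$, with equality in both for a pure state. The packet of Ref.~\cite{GS} has $\sigma_\perp=\sigma$ and $R=T=1/(2\sigma)$. Under Eq.~(\ref{H0}) the radius $w$ and the overlap are
\begin{equation}\label{free}
w^2(z)=R^2\Big(1+\frac{z^2}{L_{\rm d}^2}\Big)\;,\qquad L_{\rm d}=\frac{QR}{\sigma_\perp}\;,\qquad F^{(0)}_{kl}=\e^{-\sigma^2u_{kl}^2L^2/2}\;.
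\end{equation}
Thus the packet spreads beyond $L_{\rm d}$, and the oscillations are damped beyond $L^{\rm coh}_{kl}=1/(\sigma|u_{kl}|)$. We write $L\ll L^{\rm coh}$ when all relative delays are negligible.

\section{Nonlinear propagation and the oscillation probability}
\label{sec:nonlin}

Consider Majorana neutrinos $\nu$ coupled to a real scalar of mass $M$ through
\begin{equation}\label{Lagr}
\mathcal L\supset-\tfrac12\,\bar\nu\big[\hat m+Y(\hat\vf+\epsilon\vf)\big]P_L\nu+\text{h.c.}\;,
\end{equation}
where $Y$ is a complex symmetric matrix with operator norm $y$. The Higgs coupling of Ref.~\cite{GS} is $Y=\hat m/v$, and we keep that normalisation. As in Ref.~\cite{GS}, the only source of $\vf$ is the neutrino itself.

The field $\vf$ shifts the mass matrix, like any scalar background \cite{GeParke}, and its gradient can flip the helicity. We therefore let $\psi=(\psi_-,\psi_+)$ contain both helicities, with $\psi_+=0$ at production. Appendix~\ref{app:A} gives the envelope equation
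\begin{subequations}\label{env}
\begin{align}
i\partial_z\psi&=H_0\psi+\frac{\epsilon}{Q}\big(G\vf+\mathbf B\cdot\nabla\vf\big)\psi\;,\label{env1}\\
(M^2-\nabla^2)\vf&=-\frac1Q\big[\psi^\dagger G\psi-\nabla\cdot(\psi^\dagger\mathbf B\psi)\big]\;,\label{env2}
\end{align}
\end{subequations}
where, with $\partial_\pm=\partial_x\pm i\partial_y$,
\begin{equation}\label{GB}
G=\frac12\begin{pmatrix}\hat mY+Y^\dagger\hat m&0\\0&\hat mY^\dagger+Y\hat m\end{pmatrix},\qquad
\mathbf B\cdot\nabla=\frac12\begin{pmatrix}0&iY^\dagger\partial_+\\-iY\partial_-&0\end{pmatrix}.
\end{equation}
This is the leading term of an expansion in $\sigma/Q$, $\sigma_\perp/Q$, $m/Q$ and the fractional mass shift. It applies when
\begin{equation}\label{Mcond}
M^2\gg\kappa(\sigma+\kappa)\;,\qquad \kappa=(\sigma_\perp^2+m^2)/Q\;,
\end{equation}
which allows mediators much lighter than $\sigma$. For $Q=4$~MeV and $\sigma=\sigma_\perp=1$~eV, the condition is $M\gg5\times10^{-4}$~eV. The bounds below are rigorous statements about Eq.~(\ref{env}).

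Our first result controls the whole perturbation series. Let $g\leq ym$ be the norm of $G$, and define
\begin{equation}\label{eta}
\eta_0=|\epsilon|\,\frac{g^2}{M^2}\frac{\sigma}{Q}\;,\qquad
\eta=|\epsilon|\,y^2\Big(\frac{m^2}{M^2}+\frac12\Big)\frac{\sigma}{Q}\;.
\end{equation}
Let $\P=\langle\psi|\Pi|\psi\rangle$ at $z=L$, where $0\leq\Pi\leq1$ is any operator commuting with helicity. For example, $\Pi$ may select a flavour and an energy bin. In Appendix~\ref{app:B} we prove the following. \emph{For every initial state with energy spread $\sigma$, the expansion $\P=\P^{(0)}+\epsilon\P^{(1)}+\dots$ converges uniformly in $L\in[0,\infty)$ if $\eta\leq4/27$. If $\eta\leq1/10$, then for all $L$}
\begin{equation}\label{bound}
\big|\epsilon\P^{(1)}\big|\leq\eta_0\;,\qquad
\big|\P-\P^{(0)}-\epsilon\P^{(1)}\big|\leq6\eta^2\;.
\end{equation}
The state enters only through $\sigma/Q$. The bounds remain true if a $z$-dependent matter potential is added to $H_0$. By Eq.~(\ref{Mcond}), $\eta\ll1$ whenever $|\epsilon|y^2\lesssim1$.

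From now on $Y=\mathrm{diag}(y_k)$ is real, as it is for the Higgs. We write
\begin{equation}
g_k=y_km_k\;,\qquad \bar g=\sum_j|V_{aj}|^2g_j\;,\qquad K=(M^2-\nabla^2)^{-1}\;.
\end{equation}
For any of the Gaussian states above, the probability to first order is Eq.~(\ref{P}) with $F_{kl}=F_{kl}^{(0)}[1+i(\Theta_{kl}-\Theta_{lk})]$, where (see Appendix~\ref{app:C})
\begin{equation}\label{Theta}
\Theta_{kl}=\frac{\epsilon\,g_k}{8\pi^{3/2}Q^2T}\sum_j|V_{aj}|^2g_j\int_0^L\!\dd z\;\e^{M^2w^2}E_1(M^2w^2)\exp\Big[-\frac{(u_{kj}z-u_{kl}L/2)^2}{4T^2}\Big]\;.
\end{equation}
Here $w=w(z)$ and $E_1(x)=\int_x^\infty\dd t\,\e^{-t}/t$. This formula includes both the spreading and the separation of the packets. It holds at every baseline, with the error given in Eq.~(\ref{bound}). Since $F_{kk}=1$, the probabilities sum to one.

For $L\ll L^{\rm coh}$ the result simplifies, for a packet of any shape, to
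\begin{equation}\label{beta}
F_{kl}=1+i(g_k-g_l)\beta\;,\qquad \beta=\frac{\epsilon\bar g}{Q^2}\int_0^L\!\dd z\int\dd^3x\;nKn\;,
\end{equation}
where $n=f^\dagger f$ is the density of the freely spreading packet. In the Gaussian case,
\begin{subequations}
\begin{align}
\beta&=\frac{\epsilon\bar g\,\arctan(L/L_{\rm d})}{8\pi^{3/2}M^2Q\,TR\sigma_\perp}&&\text{for } MR\gg1\;,\label{heavy}\\
\beta&=\frac{\epsilon\bar g\;\e^{M^2R^2}\mathrm{erfc}(MR)}{16\,MQ\,T\sigma_\perp}&&\text{for } L\gg L_{\rm d}\Big(1+\frac1{MR}\Big)\;.\label{sat}
\end{align}
\end{subequations}
The phase grows linearly with $L$ at first and saturates once the packet has spread.

The largest possible phase can be found exactly. Let $\lambda(s)=\int\dd^2\mathbf x\,n$ be the time profile of the packet. At fixed $s$, reduce the normalised transverse state to the motion along one transverse direction. Let $\mu(s)\leq1$ be the purity of this reduced state, averaged over the direction. Appendix~\ref{app:B} shows that
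\begin{equation}\label{sharp}
|\beta|\leq\frac{|\epsilon\bar g|}{2M^2Q}\int\dd s\,\lambda^2(s)\,\mu(s)\leq\frac{1}{2\sqrt3}\,\frac{|\epsilon\bar g|}{M^2}\,\frac{\sigma}{Q}\;.
\end{equation}
The constant $1/(2\sqrt3)$ is optimal. It is approached by a pure packet with a hyperbolic secant profile in time and a Gaussian transverse profile focused between source and detector.

Finally, before the packet spreads, the equation can be solved without expanding in $\epsilon$. We drop the term $\nabla^2/2Q$ in $H_0$ and the terms containing $\mathbf B$, and keep $K$ intact. The potential is then real and diagonal, so each density is transported rigidly and only the phases respond to $\vf$. The same mechanism solves cross-phase modulation in optical fibres \cite{Agrawal}. With $f$ and $n$ now denoting the initial packet and density, and $\mathbf x$ suppressed, we obtain
\begin{subequations}\label{allorders}
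\begin{align}
F_{kl}&=\int\dd^3x\,f^\dagger(s-u_lL)\,f(s-u_kL)\;\e^{\,i\theta_k(L,\,s-u_kL)-i\theta_l(L,\,s-u_lL)}\;,\\
\theta_k(L,s)&=\frac{\epsilon g_k}{Q^2}\sum_j|V_{aj}|^2g_j\int_0^L\!\dd z\,(Kn)(s+u_{kj}z)\;.\label{theta}
\end{align}
\end{subequations}
Let $\theta$ be the largest value of $|\theta_k|$. Evaluated on this solution and integrated over the baseline, the two dropped terms have sizes $(1+\theta)^2\sigma_\perp^2L/Q$ and, for $g\sim ym$, $\theta\sigma_\perp/m$. Eq.~(\ref{allorders}) applies when both are small, whether or not $\theta$ and $L/L^{\rm coh}$ are. Ref.~\cite{GS} assumes $\sigma^2L/Q\ll1$, $\sigma\ll m^2/Q$ and a small correction, so its whole domain is included.

\section{Physical consequences}
\label{sec:phys}

For the Higgs coupling $g_k=m_k^2/v$, and the phase in Eq.~(\ref{beta}) is proportional to $\Delta m^2_{kl}$. To first order, and for $L\ll L^{\rm coh}$, the nonlinearity therefore displaces the entire oscillation pattern, $\P_{ab}(L)=\P^{(0)}_{ab}(L-\Delta L)$, with $\Delta L=2Q\beta/v$. For the packet of Ref.~\cite{GS}, Eq.~(\ref{heavy}) gives
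\begin{equation}\label{DeltaL}
\Delta L=\frac{\epsilon\,\sigma}{\pi^{3/2}M^2v^2}\arctan\Big(\frac{2\sigma^2L}{Q}\Big)\sum_j|V_{aj}|^2m_j^2\;.
\end{equation}
The depth of the oscillations is unchanged for any CP phase. Hence there is no first-order shift in the measured $\theta_{13}$, and the limit on $\epsilon$ inferred from such a shift in Ref.~\cite{GS} does not apply.

With $m=0.05$~eV, $M=125$~GeV and $v=246$~GeV, we have $\eta_0\simeq6.6\times10^{-51}|\epsilon|\sigma/Q$ and $\eta\simeq2.1\times10^{-26}|\epsilon|\sigma/Q$. For $|\epsilon|\sigma/Q\leq1$, Eq.~(\ref{bound}) then yields
\begin{equation}\label{Higgs}
|\P-\P^{(0)}|<10^{-50}\,|\epsilon|\,\sigma/Q
\end{equation}
for every packet and baseline. The parameter that sets the size of the correction in Ref.~\cite{GS} is about $5\times10^{-24}\epsilon$ for a mass sum of $0.06$~eV.

A light scalar gives a larger effect. For a pure isotropic packet and $M\ll\sigma$, Eq.~(\ref{sat}) gives the saturated phase $\epsilon(g_k-g_l)\bar g/(8MQ)$, independent of the packet width. Nevertheless, $\eta_0\ll|\epsilon|y^2$ throughout the range (\ref{Mcond}). In this range no Yukawa matrix, diagonal or not, produces the correction of order $\epsilon y^2$ anticipated in Ref.~\cite{GS}.

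Entanglement with the source reduces the effect. That nonlinear effects are diluted by the spread of the full state was emphasised in Ref.~\cite{KR}, and Eq.~(\ref{sharp}) quantifies this in terms of purity. For a Gaussian state and a heavy mediator, the saturated phase is smaller than that of a pure packet with the same $\sigma$ by the factor $(2R\sigma_\perp)(2T\sigma)$.

If $\epsilon$ is so large that the phase exceeds unity, the oscillations are damped. For a Gaussian state with $MR\gg1$ and negligible relative delays, Eq.~(\ref{allorders}) becomes
\begin{equation}\label{Fxi}
F_{kl}=\frac{2}{\sqrt\pi}\int_0^1\!\dd t\,\sqrt{-\ln t}\;\e^{i\xi t}=\sum_{r=0}^\infty\frac{(i\xi)^r}{r!\,(r+1)^{3/2}}\;,\qquad
\xi=\frac{\epsilon(g_k-g_l)\bar g\,L}{(2\pi)^{3/2}R^2TM^2Q^2}\;.
\end{equation}
The linear term agrees with Eq.~(\ref{heavy}) at $L\ll L_{\rm d}$. The overlap tends to zero at large $|\xi|$, because dense and dilute parts of the packet oscillate at different rates.

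We turn last to the interaction between branches. Suppose that the environment has recorded the mass, so that the packets $f_k$ carry mutually orthogonal environment states. Then $F_{kl}=0$ for $k\neq l$ at all later $z$. Interference is not restored, in agreement with Ref.~\cite{GS}. However, the source of $\vf$ is diagonal in mass, so the phases (\ref{theta}) are unaffected by the record. They change the mean energy in branch $k$ by (see Appendix~\ref{app:C})
\begin{equation}\label{DeltaE}
\Delta E_k=2\epsilon g_k\sum_{j\neq k}|V_{aj}|^2g_j\,\frac{D(0)-D(u_{kj}L)}{\Delta m^2_{kj}}\;,\qquad D(d)=\int\dd^3x\;n(s)\,(Kn)(s+d)\;.
\end{equation}
This holds to all orders in $\epsilon$ wherever Eq.~(\ref{allorders}) does. The weighted sum $\sum_k|V_{ak}|^2\Delta E_k$ vanishes by antisymmetry. A sufficiently wide packet separates before it spreads, and then $D(u_{kj}L)\to0$ while $D(0)>0$. Each branch is left with a permanent energy shift determined by the weights of the other branches.

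\section{Discussion}
\label{sec:disc}

We have determined how the state-dependent Yukawa interaction of a neutrino with its own field changes its oscillations. The leading effect is a phase acquired before the packet spreads. It is suppressed by the mediator propagator and by a factor $m/Q$ at each vertex, and a longer baseline cannot compensate for these factors. For the Higgs coupling, Eq.~(\ref{Higgs}) places the effect beyond experimental reach, and we derive no useful limit on $\epsilon$.

The envelope equation rests on the power counting of Appendix~\ref{app:A}, and we have not proved an error bound for that reduction. It assumes a collimated neutrino, so the full spherical wave from a decay at rest is not covered. It also excludes mediators lighter than allowed by Eq.~(\ref{Mcond}), for which retardation can matter.

Our bounds concern the field sourced by one neutrino. They do not restrict the field of a macroscopic body coupled to the same scalar, especially one whose position differs between branches. A search for nonlinear quantum mechanics with neutrinos is more likely to succeed with such a source.

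\appendix

\section{}
\label{app:A}

This appendix derives Eq.~(\ref{env}). We work in the one-neutrino sector, to leading order in $Y$ at fixed $\epsilon Y^2$. Ordinary radiative corrections then drop out, and the neutrino propagates with the mass matrix $\mathcal M=\hat m+\epsilon\vf Y$. The chiral components of its wavefunction obey
\begin{equation}
i\bar\sigma^\mu\partial_\mu\Psi_L=\mathcal M^\dagger\Psi_R\;,\qquad i\sigma^\mu\partial_\mu\Psi_R=\mathcal M\Psi_L\;.
\end{equation}
The expectation value of the scalar field equation is
\begin{equation}\label{KG}
(\Box+M^2)\vf=-J\;,\qquad J=\Psi_R^\dagger Y\Psi_L+\text{h.c.}\;,
\end{equation}
where the two contractions of the Majorana field cancel the factor $1/2$ in Eq.~(\ref{Lagr}).

We eliminate the small spinor components as in light-front field theory \cite{KogutSoper}. Put $\Psi_L=\e^{-iQs}(\chi_L,\psi_-)^T$ and $\Psi_R=\e^{-iQs}(\psi_+,\chi_R)^T$. In the coordinates $(z,s)$,
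\begin{align}
(2Q+2\omega-i\partial_z)\chi_L&=\mathcal M^\dagger\psi_++i\partial_-\psi_-\;,& i\partial_z\psi_-&=\mathcal M^\dagger\chi_R+i\partial_+\chi_L\;,\nonumber\\
(2Q+2\omega-i\partial_z)\chi_R&=\mathcal M\psi_--i\partial_+\psi_+\;,& i\partial_z\psi_+&=\mathcal M\chi_L-i\partial_-\chi_R\;.
\end{align}
Replacing the operator in brackets by $2Q$ gives
\begin{align}
2iQ\,\partial_z\psi_-&=(-\nabla^2+\mathcal M^\dagger\mathcal M)\psi_-+i(\partial_+\mathcal M^\dagger)\psi_+\;,\nonumber\\
2iQ\,\partial_z\psi_+&=(-\nabla^2+\mathcal M\mathcal M^\dagger)\psi_+-i(\partial_-\mathcal M)\psi_-\;.
\end{align}
We linearise in the mass shift $\epsilon\vf Y$. In the free mass term we keep the first correction in $\omega/Q$, since it separates the mass eigenstates. This yields Eq.~(\ref{env1}). To the same accuracy,
\begin{equation}
J=\psi_+^\dagger Y\chi_L+\chi_R^\dagger Y\psi_-+\text{h.c.}
=\frac1{2Q}\big[\psi_+^\dagger Y\hat m\psi_++\psi_-^\dagger\hat mY\psi_-+i\partial_-(\psi_+^\dagger Y\psi_-)\big]+\text{h.c.}\;,
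\end{equation}
which is the source in Eq.~(\ref{env2}).

In these coordinates $\Box=2\partial_z\partial_s-\partial_z^2-\nabla^2$. The source varies at rates $\partial_s\lesssim\sigma$ and $\partial_z\lesssim\kappa$, so the first two terms are negligible under condition (\ref{Mcond}). Eq.~(\ref{KG}) then becomes Eq.~(\ref{env2}). The retarded field settles to this value within a distance of order $(\sigma+M)/M^2$ from production. That distance is much less than $L_{\rm d}$ by Eq.~(\ref{Mcond}), and we assume it is much less than $L$.

We now estimate the omitted terms for a Gaussian packet. Up to a logarithm, $|\vf|\lesssim g\sigma/Q$, so the fractional mass shift is $|\epsilon y\vf|/m\lesssim|\epsilon|y^2\sigma/Q$. Terms quadratic in the shift change the nonlinear phase by this fraction. Their effect is thus at most of order $\eta^2$, like the remainder in Eq.~(\ref{bound}). The terms omitted from $H_0$ are smaller than those kept by $\sigma/Q$ or $\kappa/Q$. Their leading effect is a mass-independent delay of order $\sigma_\perp^2z/Q^2$. Over the distance $Q(R+1/M)/\sigma_\perp$ on which the nonlinearity acts, this delay is negligible if $\sigma_\perp(R+1/M)\ll QT$. For pure packets this follows from Eq.~(\ref{Mcond}), and for mixed ones we assume it.

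\section{}
\label{app:B}

This appendix proves Eqs.~(\ref{sharp}) and (\ref{bound}). We begin with an identity for a Hilbert-space-valued solution of $i\partial_zf=-\nabla^2f/(2Q)$ in two dimensions. It is a mixed-state relative of the bilinear identities of Refs.~\cite{PlanchonVega,BeltranVega}.

Let $\gamma$ be the transverse density matrix at $z=0$, with $\mathrm{Tr}\,\gamma=\lambda$. Let $\gamma_\alpha(p,p')$ be its partial trace over the momentum orthogonal to the unit vector $\mathbf e_\alpha$, where $0\leq\alpha<\pi$. The Fourier transform of $n=f^\dagger f$ is
\begin{equation}
\tilde n(z,q\mathbf e_\alpha)=\int\dd p\;\gamma_\alpha(p+q/2,\,p-q/2)\,\e^{-izpq/Q}\;.
\end{equation}
Plancherel's theorem gives $\int\dd z\,|\tilde n|^2=(2\pi Q/|q|)\int\dd p\,|\gamma_\alpha|^2$. The measure $\dd^2\mathbf q=|q|\,\dd q\,\dd\alpha$, with $q\in\mathbb R$, cancels the factor $1/|q|$. Hence, for any nonnegative radial Fourier multiplier $K(q)$,
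\begin{equation}\label{identity}
\int_{-\infty}^{\infty}\!\dd z\int\dd^2\mathbf x\;nKn=\frac{Q}{2\pi}\int_0^\pi\!\dd\alpha\int\dd p\,\dd p'\,K(p-p')\,|\gamma_\alpha(p,p')|^2\;.
\end{equation}
For $K=1$ the right side equals $Q\lambda^2\mu/2$, where $\mu=\int_0^\pi\dd\alpha\,\mathrm{Tr}\,\gamma_\alpha^2/(\pi\lambda^2)\leq1$ is the mean purity.

Apply Eq.~(\ref{identity}) at each $s$, with $0<K(q)\leq1/M^2$. This gives the first inequality in Eq.~(\ref{sharp}). For the second we use the Sz.-Nagy inequality \cite{Nagy},
\begin{equation}
\int\dd s\,h^4\leq\frac{1}{\sqrt3}\,\|h\|_2^3\,\|h'\|_2\;,
\end{equation}
in which equality holds for a hyperbolic secant. Take $h=\sqrt\lambda$. Then $\|h\|_2=1$, and the Cauchy--Schwarz inequality gives $h'^2\leq\int\dd^2\mathbf x\,|\partial_sf|^2$, so that $\|h'\|_2\leq\sigma$. For optimality, take $\mathrm{sech}(\sqrt3\sigma s)$ times a pure round Gaussian with waist radius $R$ at $z=L/2$. This state has $\mu=1$, and every inequality used is saturated as $L/L_{\rm d}\to\infty$ and $MR\to\infty$.

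To prove Eq.~(\ref{bound}) we adapt the standard small-data iteration based on Strichartz estimates \cite{Strichartz,CazenaveWeissler}, keeping track of constants. Set $\tau=z/(2Q)$, and let $\|\cdot\|_{L^p}$ denote the norm over $(\tau,\mathbf x)$. For Hilbert-space-valued functions,
\begin{subequations}
\begin{align}
\|\e^{i\tau\nabla^2}f\|_{L^4}&\leq2^{-1/2}\|f\|_2\;,\label{S1}\\
\Big\|\int\dd\tau\,\e^{-i\tau\nabla^2}N\Big\|_2&\leq2^{-1/2}\|N\|_{L^{4/3}}\;,\label{S2}\\
\Big\|\int_0^\tau\dd\tau'\,\e^{i(\tau-\tau')\nabla^2}N(\tau')\Big\|_{L^4}&\leq\|N\|_{L^{4/3}}\;.\label{S3}
\end{align}
\end{subequations}
The first is Eq.~(\ref{identity}) with $K=1$; its constant is the known sharp one \cite{Foschi,HZ}. The second is its dual. For the third, interpolation between the $L^2$ and the $L^1\to L^\infty$ bounds shows that $\e^{i\tau\nabla^2}$ maps $L^{4/3}(\mathbb R^2)$ to $L^4(\mathbb R^2)$ with norm at most $(4\pi|\tau|)^{-1/2}$. Convolution with $|\tau|^{-1/2}$ maps $L^{4/3}(\mathbb R)$ to $L^4(\mathbb R)$ with norm $\Gamma(1/4)/\Gamma(3/4)$ \cite{Lieb}, which is less than $\sqrt{4\pi}$. At fixed $\omega$ the mass term of $H_0$, together with any matter potential, generates a unitary matrix independent of $\mathbf x$. It leaves all three estimates unchanged.

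In terms of $\tau$, the nonlinear term of Eq.~(\ref{env1}) is $N(\psi,\psi,\psi)$, where
\begin{equation}
N(\phi_1,\phi_2,\phi_3)=2\epsilon\,(G\vf+\mathbf B\cdot\nabla\vf)\phi_3
\end{equation}
and $\vf$ solves Eq.~(\ref{env2}) with $\psi^\dagger\cdots\psi$ replaced by $\phi_1^\dagger\cdots\phi_2$. First fix $\tau$ and the three frequencies. Each component of $\mathbf B$ has norm $y/2$, so
\begin{equation}
\|G\vf+\mathbf B\cdot\nabla\vf\|_2\leq yX\;,\qquad X=m\|\vf\|_2+\|\nabla\vf\|_2/\sqrt2\;.
\end{equation}
Multiplying Eq.~(\ref{env2}) by $\bar\vf$ and integrating by parts gives the second inequality in
\begin{equation}
\frac{X^2}{m^2/M^2+1/2}\leq M^2\|\vf\|_2^2+\|\nabla\vf\|_2^2\leq\frac{yX}{Q}\,\|\phi_1\|_4\|\phi_2\|_4\;,
\end{equation}
and the first is Cauchy--Schwarz. H\"older's inequality in $\mathbf x$ and $\tau$ now yields
\begin{equation}
\|N\|_{L^{4/3}}\leq\frac{2\eta}{\sigma}\,\|\phi_1\|_{L^4}\|\phi_2\|_{L^4}\|\phi_3\|_{L^4}\;.
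\end{equation}
To restore the dependence on $s$, let $\tilde\phi(\omega)$ be the Fourier transform in $s$. For $p=1,2$ define
\begin{equation}
[\phi]_p=\Big(\int\frac{\dd\omega}{2\pi}\,\|\tilde\phi(\omega)\|_{L^4}^p\Big)^{1/p}\;,
\end{equation}
and define $[N]'_p$ in the same way with $L^{4/3}$. Products in $s$ are convolutions in $\omega$, so Young's inequality gives
\begin{equation}\label{tri}
[N(\phi_1,\phi_2,\phi_3)]'_p\leq\frac{2\eta}{\sigma}\,[\phi_1]_1[\phi_2]_1[\phi_3]_p\;.
\end{equation}

Write $\psi=\sum_r\psi^{(r)}$, where $\psi^{(r)}$ is proportional to $\epsilon^r$. By Eq.~(\ref{S1}), $[\psi^{(0)}]_2\leq2^{-1/2}$. Cauchy--Schwarz with the weight $1+\omega^2/\sigma^2$ shows that the initial state obeys $\int\dd\omega\,\|\tilde\psi(\omega)\|_2/(2\pi)\leq\sqrt\sigma$. Therefore $[\psi^{(0)}]_1\leq\sqrt{\sigma/2}$. For $r\geq1$, $\psi^{(r)}$ is the retarded integral of the sum of $N(\psi^{(i)},\psi^{(j)},\psi^{(k)})$ over $i+j+k=r-1$. Induction with Eqs.~(\ref{S3}) and (\ref{tri}) gives
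\begin{equation}
[\psi^{(r)}]_1\leq c_r\eta^r\sqrt{\sigma/2}\;,\qquad[\psi^{(r)}]_2\leq c_r\eta^r/\sqrt2\;,
\end{equation}
where $c_0=1$ and $c_r=\sum_{i+j+k=r-1}c_ic_jc_k$. Eq.~(\ref{S2}) then bounds the Hilbert-space norm at every baseline,
\begin{equation}
\|\psi^{(r)}(L)\|\leq\tfrac12\,c_r\eta^r\;,\qquad r\geq1\;.
\end{equation}
The generating function $c(\eta)=\sum_rc_r\eta^r$ is the smallest positive root of $c=1+\eta c^3$, and is finite for $\eta\leq4/27$. This proves uniform convergence.

Since $\|\Pi\|\leq1$, it follows that
\begin{equation}
|\P-\P^{(0)}-\epsilon\P^{(1)}|\leq(c-1-\eta)+\tfrac14(c-1)^2\;.
\end{equation}
The right side is a power series with positive coefficients that starts at $\eta^2$. Because $1+0.1\times1.154^3<1.154$, we have $c(0.1)<1.154$, and the right side is below $0.06$ at $\eta=0.1$. It is thus at most $6\eta^2$ for $\eta\leq0.1$.

Finally, $\psi^{(0)}$ has negative helicity, so $\psi^{(0)\dagger}\mathbf B\psi^{(0)}=0$. The positive-helicity part of $\psi^{(1)}$ does not contribute to $\P^{(1)}$, and the remaining part involves only $G$. Repeating the estimate with $\mathbf B=0$ and $\|K\|=1/M^2$ bounds its norm by $\eta_0/2$. Hence $|\epsilon\P^{(1)}|\leq\eta_0$.

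\section{}
\label{app:C}

This appendix derives the explicit formulas for diagonal $Y$. Let $f(z,s,\mathbf x)$ be the initial packet evolved with $-\nabla^2/(2Q)$ alone, and let $n=f^\dagger f$. At zeroth order $f_k=f(z,s-u_kz)$, and the $k$-th eigenstate moves in the potential
\begin{equation}\label{Uk}
U_k=-\frac{\epsilon g_k}{Q^2}\sum_j|V_{aj}|^2g_j\,(Kn)(z,s-u_jz)\;.
\end{equation}
Let $\delta f_k$ be the first-order change of $f_k$. Insert $-iU_k$ at position $z$, propagate $f_l$ back from $L$ to $z$ with the free evolution of the $k$-th eigenstate, and shift $s$ by $u_kz$. The result is
\begin{equation}\label{first}
\int\dd^3x\,f_l^\dagger\,\delta f_k=\frac{i\epsilon g_k}{Q^2}\sum_j|V_{aj}|^2g_j\int_0^L\!\dd z\int\dd^3x\,f^\dagger(z,s+u_{kl}L)f(z,s)\,(Kn)(z,s+u_{kj}z)\;.
\end{equation}
The other first-order term in $F_{kl}$ is the complex conjugate with $k\leftrightarrow l$. Neglecting the relative delays gives Eq.~(\ref{beta}).

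For a Gaussian state, $n=\lambda(s)\,n_\perp(z,\mathbf x)$ and
\begin{equation}
f^\dagger(z,s+d)f(z,s)=\e^{-\sigma^2d^2/2}\,\lambda(s+d/2)\,n_\perp\;.
\end{equation}
Here $\lambda$ and $n_\perp$ are normalised Gaussians of widths $T$ and $w(z)$. The integrals in Eq.~(\ref{first}) factorise into
\begin{align}
\int\dd s\,\lambda(s)\lambda(s+d)&=\frac{\e^{-d^2/4T^2}}{2\sqrt\pi\,T}\;,\\
\int\dd^2\mathbf x\;n_\perp Kn_\perp&=\int\frac{\dd^2\mathbf q}{(2\pi)^2}\frac{\e^{-w^2q^2}}{M^2+q^2}=\frac{\e^{M^2w^2}E_1(M^2w^2)}{4\pi}\;.\label{I}
\end{align}
Thus Eq.~(\ref{first}) equals $iF^{(0)}_{kl}\Theta_{kl}$, which proves Eq.~(\ref{Theta}). For $MR\gg1$, Eq.~(\ref{I}) reduces to $1/(4\pi M^2w^2)$, whose integral over $z$ gives Eq.~(\ref{heavy}). For general $M$, its integral over $0<z<\infty$ is
\begin{equation}
\frac{Q}{4\sqrt\pi\,\sigma_\perp}\int_0^\infty\!\dd q\,\frac{\e^{-R^2q^2}}{M^2+q^2}=\frac{\sqrt\pi\,Q}{8\sigma_\perp M}\,\e^{M^2R^2}\mathrm{erfc}(MR)\;,
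\end{equation}
which gives Eq.~(\ref{sat}).

Without spreading and helicity flips, Eq.~(\ref{env1}) reads
\begin{equation}
i(\partial_z+u_k\partial_s)f_k=\frac{\epsilon g_k}{Q}\,\vf\,f_k\;.
\end{equation}
As $\vf$ is real, $f_k^\dagger f_k=n(s-u_kz)$ for every $\epsilon$, where $n$ is the initial density. The potential (\ref{Uk}) is then exact. Integration along lines of constant $s-u_kz$ gives $f_k=f(s-u_kz)\,\e^{i\theta_k(z,\,s-u_kz)}$, and hence Eq.~(\ref{allorders}).

For $MR\gg1$ and negligible delays, $\theta_k-\theta_l=\xi t$ with $t=n/n_{\max}$. For a three-dimensional Gaussian, $t$ is distributed with density $(2/\sqrt\pi)\sqrt{-\ln t}$ under the measure $n\,\dd^3x$. This gives Eq.~(\ref{Fxi}).

Since $\omega=i\partial_s$, the mean energy of the $k$-th packet changes by
\begin{equation}
\Delta E_k=-\int\dd^3x\,n\,\partial_s\theta_k=-\frac{\epsilon g_k}{Q^2}\sum_j|V_{aj}|^2g_j\int_0^L\!\dd z\,D'(u_{kj}z)\;.
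\end{equation}
The function $D$ is even, so the term $j=k$ vanishes. Integrating the others and using $u_{kj}=\Delta m^2_{kj}/(2Q^2)$ gives Eq.~(\ref{DeltaE}).

\section{}
\label{app:D}

The main formula of Ref.~\cite{GS} has the form
\begin{equation}\label{GSformula}
\P^{(1)}_{ab}=S(L)\sum_{k,l}m_k\,\mathrm{Im}\big\{V_{ak}V_{bk}V_{al}\bar V_{bl}\,\e^{i\Delta m^2_{kl}L/2Q}\big\}\;,
\end{equation}
where $S(L)$ is generically nonzero and independent of $a$, $b$ and $M$. Unitarity of $V$ gives
\begin{equation}
\sum_b\P^{(1)}_{ab}=S(L)\sum_km_k\,\mathrm{Im}\,V_{ak}^2\;.
\end{equation}
For $a=e$ in the standard parametrisation, the last sum is $-m_3\sin^2\theta_{13}\sin2\delta_{CP}$. Probability is therefore not conserved for a generic CP phase. The same combination is responsible for the shift of $\theta_{13}$ found in Ref.~\cite{GS}. Eq.~(\ref{GSformula}) also changes under the unphysical rephasing $V_{ak}\mapsto\e^{i\alpha_a}V_{ak}$.

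Two steps in the derivation overestimate the size of the effect. The first concerns the retarded Green's function. In terms of the invariant interval $\varrho$, it is $G_R=\delta(\varrho^2)/(2\pi)-MJ_1(M\varrho)/(4\pi\varrho)$ on and inside the forward light cone. At spatial distance $r$ the two terms integrate to
\begin{equation}
\int\dd t\,G_R=\frac1{4\pi r}-\frac{1-\e^{-Mr}}{4\pi r}=\frac{\e^{-Mr}}{4\pi r}\;.
\end{equation}
Appendix~C of Ref.~\cite{GS} discards the first term and keeps the $1/r$ tail of the second. The Higgs then acts as a long-range field, and its mass drops out of the answer.

The second concerns the spinor structure. A scalar bilinear joins a large component to a small one, so for a neutrino of definite helicity it equals $m/Q$ times the probability density (Appendix~\ref{app:A}). The spinor ansatz of Ref.~\cite{GS} has two components of equal size and omits this factor at both vertices.

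\end{document}
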